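\documentclass[draftcls,12pt,onecolumn,oneside]{IEEEtran}
\usepackage{times,amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\FF}{\mathbb F}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{On Secure Network Coding over Two-Way Links:\\
Connectivity Guarantees Only Rate One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a network with a given collection of wiretap sets, the cut-set bound is the
secure rate that the users could attain if they were told which set is tapped.
This paper asks how much of that rate survives when they are not told, in a
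setting that favors them: links work in both directions, every node has private
randomness, and interaction and public discussion are unlimited. With unit
capacity links, rate one is known to be achievable whenever no wiretap set
disconnects the source from the sink. We show that no larger rate can be
guaranteed, however high the connectivity. We construct networks with $m$ links
and at most $m$ wiretap sets, each leaving $m^{1/4-o(1)}$ disjoint paths, whose
secrecy capacity is $1+o(1)$. The converse covers all codes, linear or not, and
it meets an explicit strategy on a whole family of networks. We also show that
with $W$ wiretap sets the worst ratio of the cut-set bound to the capacity is
$\Theta(W)$. Finally, we characterize the rates of linear codes and find networks
with cut-set bound $\Omega(m/\log^2 m)$ in which they achieve only $O(\log^2 m)$.
\end{abstract}

\begin{IEEEkeywords}
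Secrecy capacity, network coding, cut-set bound, undirected networks, public
discussion, key relay.
\end{IEEEkeywords}

\section{Introduction}

A message can be hidden from a wiretapper by spreading it over the links of a
network, provided that some links escape observation. When the users know which
links these are, they route the message over them, and the best rate is a minimum
cut. Usually they know only a collection of sets that the wiretapper might
choose, and one code must be secure against all of them. The basic question is
how much this uncertainty costs.

Cai and Yeung \cite{cai} showed that it costs nothing in an acyclic network of
equal links of which any $k$ may be tapped. Cui, Ho and Kliewer \cite{cui} showed
that this fails for nonuniform or restricted wiretap sets. They gave a directed
network with cut-set bound $2$ and secrecy capacity at most $5/3$, and they proved
that computing the capacity is NP-hard. Huang, Ho, Langberg and Kliewer later
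showed that links pointing backward across a cut can raise the capacity
\cite{huang14}, and that the directed problem is as hard as multiple-unicast
network coding \cite{huang18}.

Converses for directed networks rely on the fact that keys cannot travel
upstream. Many real links carry traffic both ways, and a link of a quantum key
distribution network supplies a shared key and has no direction at all
\cite{kato,ando}. Such networks admit much stronger codes. Jain \cite{jain}, and
Mizuki, Nakayama and Sone \cite{mizuki} for key agreement, showed that a random
flow conveys one secret symbol, using one symbol per link, against \emph{every}
wiretap set that leaves the terminals connected. Ando et al.\ \cite{ando} recently
proved, for a single symbol and two terminals, that public discussion and
nonlinear processing add nothing to this. For a single known wiretap set the
capacity is the minimum cut, even with public discussion \cite{pin}. It is
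natural to hope for a theorem containing both facts: if every wiretap set leaves
$\Phi$ disjoint paths, then a rate close to $\Phi$ is achievable.

In this paper we show that the hope fails as badly as it can. For every
$\epsilon>0$ and every large $\Phi$ there is a network of $\Phi^{4+o(1)}$ unit
links in which each wiretap set leaves $\Phi$ disjoint paths and the secrecy
capacity is at most $1+\epsilon$ (Corollary~\ref{cor:main}). Hence the one-symbol
flow code is optimal in the worst case, including the constant, and no
approximate max-flow min-cut theorem holds for secrecy in two-way networks. The
example belongs to a family of products of a path and a cube, whose capacity
tends, as the path grows, to $2^q$ divided by the volume of a Hamming ball
(Theorem~\ref{th:exact}). We also find the order of the worst gap in terms of the
number of wiretap sets, and we show that for linear codes the gap can be almost
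as large as the number of links.

Two ingredients of the converse are classical. One is that interaction preserves
conditional independence across a cut, as in \cite{ac}. The other is a chain rule
along nested sets, taken from Csirmaz's method of independent sequences in secret
sharing \cite{csirmaz97}. Csirmaz also used the cube to obtain a logarithmic bound
on share size \cite{csirmaz15}. One application of the chain rule gives a
logarithmic gap here too. The new ingredient is a recursion in which the cut
produced by one application is the input to the next, with the same cube
directions reused at every level and no loss in the constants.

\section{Network Model and Problem Formulation}

A network is a finite undirected graph $\cG=(\cV,\cE)$, possibly with parallel
links, with a source $s$ and a sink $d$. Every link has unit capacity, shared
between its two directions. The wiretapper chooses one set $\cA\subseteq\cE$ from
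a nonempty collection $\cW$. The nodes know $\cW$ but not $\cA$. We write
$m=|\cE|$ and $W=|\cW|$.

In a code of blocklength $n$ and rate $R$, the source holds a uniform message $M$
with $H(M)=nR$, and each node $v$ holds a private random variable $\rho_v$. These
variables are independent and have finite alphabets. The nodes follow a fixed
finite schedule of transmissions, of any length. A transmission by $v$ is either
sent over a link incident to $v$ or announced publicly. It is an arbitrary
function of $\rho_v$, of what $v$ has received or heard so far, and of $M$ if
$v=s$.

Let $X_e$ denote everything sent over link $e$ in either direction. The product of
the alphabet sizes of these transmissions is at most $2^n$, so $H(X_e)\le n$. Put
$X_N=(X_e)_{e\in N}$ for $N\subseteq\cE$. Let $F$ denote all public
announcements, whose length is not restricted. At the end the sink computes an
estimate $\hat M$ from what it knows.

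The secrecy capacity $C$ is the supremum of the limiting rates of sequences of
codes with $n\to\infty$ and
\[
\Pr(\hat M\ne M)\to0,\qquad \max_{\cA\in\cW}\ \tfrac1n I(M;X_\cA,F)\to0 .
\]
Our upper bounds use only this weak notion of secrecy. They therefore hold under
perfect secrecy, without public discussion, and for any orientation of the links.
They also cover the key relay model of \cite{kato,ando}, because a link can be
used to send a random key.

A code is linear over a finite field $\FF$ if $M$ and the $\rho_v$ are uniform
vectors over $\FF$ and all operations are linear. For such codes we count symbols:
each link carries at most $n$ symbols, $M\in\FF^r$, and the rate is $r/n$. Let
$\Clin\le C$ be the supremum, over all finite fields, of the rates of linear codes
with zero error and perfect secrecy.

Section~\ref{sec:basic} gives the cut-set bound and the achievable strategies.
Section~\ref{sec:main} contains the converse for general codes, and
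Section~\ref{sec:linear} treats linear codes.

\section{Cut-Set Bound and Achievable Strategies}\label{sec:basic}

\subsection{Cut-Set Bound}

For $U\subseteq\cV$, let $\delta(U)$ be the set of links with exactly one end in
$U$. Let $T_U$ consist of $\rho_v$ for $v\in U$, of $X_e$ for all links with an end
in $U$, and of $M$ if $s\in U$. The following fact is standard.

\begin{lemma}\label{lem:markov}
If $N\supseteq\delta(U)$, then $I(T_U;T_{U^c}\mid X_N,F)=0$ for every code.
\end{lemma}

\begin{IEEEproof}
The joint probability of $(M,(\rho_v)_v,X_\cE,F)$ is a product of one factor for
each node $v$. This factor is the probability of the private inputs of $v$, times
the indicator that all transmissions of $v$ agree with its encoding rules. It
depends only on $T_{\{v\}}$ and $F$. Once $X_{\delta(U)}$ and $F$ are fixed, the
product splits into a function of $T_U$ and a function of $T_{U^c}$, so these are
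conditionally independent. Every other $X_e$ is part of $T_U$ or of $T_{U^c}$, and
conditioning on it preserves the independence.
\end{IEEEproof}

Suppose that $N$ meets every $s$--$d$ path. Applying Lemma~\ref{lem:markov} to the
component of $s$ in $\cG-N$ gives $H(M|X_N,F)\le H(M|\hat M)$. By Fano's
inequality and the secrecy condition, any sequence of codes as above has an
$\epsilon=\epsilon_n\to0$ such that
\begin{align}
H(M\mid X_N,F)&\le n\epsilon &&\text{if $N$ meets every $s$--$d$ path},\label{eq:dec}\\
H(M\mid X_N,F)&\ge n(R-\epsilon) &&\text{if $N$ is contained in a wiretap set}.\label{eq:sec}
\end{align}
Define the cut-set bound
\[
\Phi=\min_{\cA\in\cW}\ \min_{U:\,s\in U,\ d\notin U}|\delta(U)\setminus\cA| .
\]
By Menger's theorem, $\Phi$ is the largest number such that every wiretap set
leaves $\Phi$ link-disjoint $s$--$d$ paths untapped. The analogue of
\cite[Theorem~1]{cui} is immediate.

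\begin{theorem}
$C\le\Phi$. If the wiretap set is made known to the nodes, rate $\Phi$ is
achievable.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:dec} and \eqref{eq:sec},
$n(R-2\epsilon)\le I(M;X_{\delta(U)\setminus\cA}\mid X_\cA,F)\le
n|\delta(U)\setminus\cA|$. If $\cA$ is known, route the message over $\Phi$
untapped paths.
\end{IEEEproof}

\subsection{Achievable Strategies for an Unknown Wiretap Set}

Give each link an arbitrary reference direction. For an assignment $f=(f_e)$ of
vectors in $\FF^r$ to the links, let $\dv_v f$ be the sum of the $f_e$ leaving $v$
minus the sum of those entering $v$. We call $f$ a \emph{flow of value $\mu$} if
$\dv_s f=\mu$, $\dv_d f=-\mu$, and $\dv_v f=0$ at all other nodes.

The next theorem extends the flow code of \cite{jain,mizuki} to vectors, and shows
that no other linear code does better. Its converse part is closely related to the
normal form for linear key relay in \cite{ando}.

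\begin{theorem}\label{th:flow}
A linear code of blocklength $n$ for a message in $\FF^r$, with zero error and
perfect secrecy, exists if and only if there are subspaces $V_e\subseteq\FF^r$ of
dimension at most $n$ with the following property. For every $\cA\in\cW$ and every
$\mu\in\FF^r$, some flow $f$ of value $\mu$ has $f_e\in V_e$ for all $e$ and $f_e=0$
for $e\in\cA$.
\end{theorem}

\begin{IEEEproof}
Given the subspaces, send an independent uniform key $\kappa_e\in V_e$ over each
link. The source announces $\dv_s\kappa-M$, and each node $v\neq s,d$ announces
$\dv_v\kappa$. The divergences sum to zero, so the sink recovers $M$ from the
announcements and $\dv_d\kappa$. Now fix $\cA$ and $\mu$, and take the flow $f$ in
the statement. The bijection $(M,\kappa)\mapsto(M+\mu,\kappa+f)$ changes neither
the announcements nor the keys on $\cA$. Hence secrecy is perfect.

Conversely, take a linear code. Write each transmission as a linear equation and
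substitute $F=0$. The solutions $(M,(\rho_v)_v,X_\cE)$ of this system are exactly
the runs of the code in which $F=0$. The linear map $\hat M-M$ vanishes on the
solutions, so it is a linear combination of the equations. Grouping the equations
by transmitting node gives $\hat M-M=\sum_v\ell_v$. Here $\ell_v$ is a linear map
of $T_{\{v\}}$ into $\FF^r$ that vanishes on all solutions.

Put $g_s=\ell_s+M$, $g_d=\ell_d-\hat M$, and $g_v=\ell_v$ for the other nodes. Then
$\sum_vg_v=0$ identically. The variables $M$ and $\rho_v$ each occur in only one
$g_v$, so their coefficients vanish. The variable $X_e$ occurs only at the two ends
of $e$, so its two coefficients are opposite. Thus $g_v=\dv_vf$, where $f_e$ is a
linear function of $X_e$. Let $V_e$ be the image of this function; its dimension is
at most $n$. In every run with $F=0$, the assignment $f$ is a flow of value $M$.
Finally, the event $(X_\cA,F)=0$ has positive probability and is independent of
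$M$. So for each $\mu$ some run has $M=\mu$, $X_\cA=0$ and $F=0$, and this run
gives the required flow.
\end{IEEEproof}

We use two special cases, in which each $V_e$ is spanned by unit vectors.

\emph{Strategy 1: Packing subnetworks that survive every wiretap set.}
Suppose that each of the subnetworks $\cG_1,\dots,\cG_r$ still connects $s$ to $d$
after any one wiretap set is deleted, and that no link lies in more than $n$ of
them. Put the $j$th unit vector in $V_e$ when $e$ lies in $\cG_j$. The $j$th
coordinate of $\mu$ can be routed on an untapped path of $\cG_j$, so
$\Clin\ge r/n$. The case $r=n=1$ is the known bound $C\ge1$ for $\Phi\ge1$.

\emph{Strategy 2: One routing for each wiretap set.}
For each $\cA\in\cW$, choose $\Phi$ link-disjoint paths that avoid $\cA$ and number
them. Put the $j$th unit vector of $\FF^\Phi$ in $V_e$ when $e$ lies on the $j$th
path for some $\cA$. Then $\dim V_e\le W$, so $\Clin\ge\Phi/W$.

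Together the strategies give
\begin{equation}\label{eq:trivial}
\Phi/C\le\min\{\Phi,W\}\qquad\text{whenever }\Phi\ge1 .
\end{equation}
The next section shows that the first bound is asymptotically exact and that the
second is exact up to a constant factor.

\section{Unachievability of the Cut-Set Bound}\label{sec:main}

\subsection{The Network and Its Wiretap Sets}

Fix integers $q,L\ge1$. Besides $s$ and $d$, the network $\cG(q,L)$ has nodes
$(\ell,z)$, where $0\le\ell\le2^L$ is the \emph{column} and $z\in\{0,1\}^q$ is the
\emph{position}. It has three kinds of links.
\begin{itemize}
\item A \emph{straight link} joins $(\ell,z)$ to $(\ell+1,z)$.
\item A \emph{cube link of direction $i$} joins two nodes of one column whose
positions differ only in coordinate $i$.
\item The source is joined to every node of column $0$, and the sink to every node
of column $2^L$.
\end{itemize}

For $0\le h\le L$, a \emph{segment of level $h$} is specified by two end columns
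$b2^h$ and $(b+1)2^h$, with $b$ an integer. It consists of the straight links
between them and the cube links of the columns strictly between them. A segment of
level $0$ is thus a set of $2^q$ straight links. A segment $B$ of level $h+1$ is the
disjoint union of a left half $B'$ and a right half $B''$, both of level $h$, and
the cube links of its middle column. We write $K_i$ for the links of direction $i$
in the middle column, and $K_{<i}=K_1\cup\dots\cup K_{i-1}$.

A \emph{pattern} is a possibly empty sequence $\tau=(i_1,\dots,i_h)$ with
\[
q+1\ge i_1\ge i_2\ge\dots\ge i_h\ge1 .
\]
Its length is $|\tau|=h$. Let $\iota(\tau)$ be its last entry, with
$\iota(\emptyset)=q+1$. Let $J(\tau)\subseteq\{1,\dots,q\}$ be the set of its entries
other than $q+1$. The one-step extensions of $\tau$ are the patterns $(\tau,i)$ with
$1\le i\le\iota(\tau)$.

For a pattern $\tau$ and a segment $B$ of level $|\tau|$, we define a set
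$A_B(\tau)$ of tapped links and a set $Z_B(\tau)$ that completes it to a cut. At
level $0$, let $A_B(\emptyset)=\emptyset$ and $Z_B(\emptyset)=B$. For an extension
$(\tau,i)$, put
\[
A^0=A_{B'}(\tau)\cup A_{B''}(\tau)\cup K_{<i}
\]
and distinguish two cases.

Case 1: $i=\iota(\tau)$. Let $A_B(\tau,i)=A^0$ and $Z_B(\tau,i)=Z_{B''}(\tau)$.

Case 2: $i<\iota(\tau)$. Let $Z_B(\tau,i)=K_i$ and
\[
A_B(\tau,i)=A^0\cup\{e\in Z_{B'}(\tau):z_i=1\text{ on }e\}
              \cup\{e\in Z_{B''}(\tau):z_i=0\text{ on }e\}.
\]
By part (a) of the next lemma, the two ends of each link $e$ considered here have
the same coordinate $z_i$. In Case 2 the left half can be crossed only where
$z_i=0$ and the right half only where $z_i=1$, so an untapped path has to use $K_i$.

For $J\subseteq\{1,\dots,q\}$, a \emph{$J$-slab} is a set of positions obtained by
fixing all coordinates outside $J$. The $J$-slabs partition the cube into
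$2^{q-|J|}$ parts.

\begin{lemma}\label{lem:comb}
Let $B$ have level $|\tau|$, and write $A=A_B(\tau)$ and $Z=Z_B(\tau)$.
\begin{enumerate}
\item[(a)] $A$ and $Z$ are disjoint subsets of $B$. Every link of $B\setminus A$ joins
positions that agree in the coordinates $1,\dots,\iota(\tau)-1$.
\item[(b)] Every path in $B$ between its two end columns meets $A\cup Z$.
\item[(c)] For each $J(\tau)$-slab, $B\setminus A$ contains a path between the two end
columns whose positions all lie in that slab.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The wiretap set of a pattern applies it to every segment of the matching level:
\[
\cA(\tau)=\bigcup_{B\text{ of level }|\tau|}A_B(\tau).
\]
This set contains no link at $s$ or $d$, and no cube link in an end column of these
segments. The paths of Lemma~\ref{lem:comb}(c) can therefore be joined inside their
slab, which gives
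\begin{equation}\label{eq:paths}
\text{every $J(\tau)$-slab contains an $s$--$d$ path that avoids $\cA(\tau)$.}
\end{equation}
Paths in different slabs are link-disjoint.

\subsection{An Inequality for Arbitrary Codes}

Fix a code on $\cG(q,L)$ that satisfies \eqref{eq:dec} and \eqref{eq:sec}. For a
segment $B$, let $O_B=(M,X_{\cE\setminus B})$ collect the message and all traffic
outside $B$. For a pattern with $|\tau|$ equal to the level of $B$, define
\[
c_B(\tau)=I\big(X_{Z_B(\tau)};O_B\mid X_{A_B(\tau)},F\big).
\]
This measures what the untapped part of the cut reveals about the rest of the
network.

We first give some intuition. By Lemma~\ref{lem:comb}(a), the untapped part of $B$
falls into $2^{\iota(\tau)-1}$ slices with no link between them. The recursion below
shows, in a weighted average sense, that \emph{each} slice must account for $nR$
bits of $c_B(\tau)$, provided enough levels lie above it. At level $0$ a slice is
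one link of unit capacity, and this forces $R$ to be about $1$ at most. The
recursion has no slack, because the value $2^{\iota-1}R$ satisfies it with
equality: $\sum_{i=1}^{\iota}2^{i-1}R=2\cdot2^{\iota-1}R-R$.

\begin{lemma}\label{lem:rec}
Let $\cA(\tau)\in\cW$, and let $B$ be a segment of level $|\tau|+1$ with halves $B'$
and $B''$. Then
\[
\sum_{i=1}^{\iota(\tau)}c_B(\tau,i)\ \le\ c_{B'}(\tau)+c_{B''}(\tau)-n(R-3\epsilon).
\]
\end{lemma}

\begin{IEEEproof}
Write $\iota=\iota(\tau)$, $O=O_B$, and
\[
P=X_{Z_{B'}(\tau)},\qquad Q=X_{Z_{B''}(\tau)},\qquad
Y=\big(X_{A_{B'}(\tau)},X_{A_{B''}(\tau)},F\big).
\]
Delete the links of $A_{B'}(\tau)\cup Z_{B'}(\tau)\cup A_{B''}(\tau)\cup Z_{B''}(\tau)$,
and let $U$ be the set of nodes still reachable from the middle column of $B$. By
Lemma~\ref{lem:comb}(b), $U$ contains no node of the end columns of $B$. Hence
$s\notin U$, and every link with an end in $U$ belongs to $B$. It follows that $O$ is
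part of $T_{U^c}$, while $X_{K_i}$ is part of $T_U$. All links of $\delta(U)$ were
deleted, so Lemma~\ref{lem:markov} gives
\begin{equation}\label{eq:shield}
I(X_{K_i};O\mid P,Q,Y,X_{K_{<i}})=0\qquad(1\le i\le q).
\end{equation}

For $i<\iota$, the conditioning in $c_B(\tau,i)$ consists of $Y$, $X_{K_{<i}}$ and a
part of $(P,Q)$. By the chain rule and \eqref{eq:shield},
\[
c_B(\tau,i)\le I(X_{K_i};O,P,Q\mid Y,X_{K_{<i}})=I(X_{K_i};P,Q\mid Y,X_{K_{<i}}).
\]
For $i=\iota$ we have
\[
c_B(\tau,\iota)=I(Q;O\mid Y,X_{K_{<\iota}})\le I(O;P,Q\mid Y,X_{K_{<\iota}}).
\]
Add these bounds, and put $\Omega=(X_{K_{<\iota}},O)$. We obtain
\begin{equation}\label{eq:sum}
\begin{split}
\sum_{i=1}^{\iota}c_B(\tau,i)&\le I(\Omega;P,Q\mid Y)\\
&=I(P;\Omega\mid Y)+I(Q;\Omega,P\mid Y)-I(P;Q\mid Y)\\
&\le c_{B'}(\tau)+c_{B''}(\tau)-I(P;Q\mid Y).
\end{split}
\end{equation}
The last step holds because $(\Omega,X_{A_{B''}(\tau)})$ is part of $O_{B'}$, and
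$(\Omega,P,X_{A_{B'}(\tau)})$ is part of $O_{B''}$.

Every $s$--$d$ path crosses both $B'$ and $B''$. By Lemma~\ref{lem:comb}(b) and
\eqref{eq:dec}, both $H(M|P,Y)$ and $H(M|Q,Y)$ are at most $n\epsilon$. The links in
$Y$ belong to $\cA(\tau)$, so $H(M|Y)\ge n(R-\epsilon)$ by \eqref{eq:sec}. Therefore
\[
I(P;Q\mid Y)\ge I(M;Q\mid Y)-H(M\mid P,Y)\ge n(R-3\epsilon),
\]
and \eqref{eq:sum} gives the lemma.
\end{IEEEproof}

\begin{theorem}\label{th:tree}
Let $\cT$ be a set of patterns of length less than $L$ that contains the empty
pattern and every prefix of each of its members. For $\cG(q,L)$ with
$\cW=\{\cA(\tau):\tau\in\cT\}$,
\[
\Phi\ge\min_{\tau\in\cT}2^{q-|J(\tau)|}
\qquad\text{and}\qquad
C\le\frac{2^{q+1}}{\sum_{\tau\in\cT}2^{-|\tau|}} .
\]
\end{theorem}

\begin{IEEEproof}
The first bound follows from \eqref{eq:paths}. For the second, let $a(\tau)\ge0$ be
the average of $c_B(\tau)/n$ over the segments of level $|\tau|$. A segment of level
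$0$ has $2^q$ links, so $a(\emptyset)\le2^q$. Each segment of level $h<L$ is a half of
exactly one segment of level $h+1$. Averaging Lemma~\ref{lem:rec} thus gives
\[
\sum_{i=1}^{\iota(\tau)}a(\tau,i)\le2a(\tau)-(R-3\epsilon)\qquad(\tau\in\cT).
\]
Multiply by $2^{-|\tau|-1}$ and sum over $\tau\in\cT$. Every nonempty member of $\cT$
is a one-step extension of a member of $\cT$, so
\[
\sum_{\tau\in\cT\setminus\{\emptyset\}}2^{-|\tau|}a(\tau)
\ \le\ \sum_{\tau\in\cT}2^{-|\tau|}a(\tau)-(R-3\epsilon)\sum_{\tau\in\cT}2^{-|\tau|-1}.
\]
Hence $(R-3\epsilon)\sum_{\tau\in\cT}2^{-|\tau|-1}\le a(\emptyset)\le2^q$. Let
$n\to\infty$.
\end{IEEEproof}

The proof uses the capacities of the straight links only. The upper bound on $C$
is unchanged if all other links are given arbitrarily large capacities.

\subsection{Secrecy Capacity and the Worst-Case Gap}

For $0\le D\le q$, let $\vol(q,D)=\sum_{j=0}^D\binom qj$ be the volume of a Hamming
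ball of radius $D$. Let $\gamma_1,\dots,\gamma_{q+1}$ be independent random variables
with $\Pr(\gamma_i=j)=2^{-j-1}$ for $j\ge0$, and put $\Gamma=\sum_i\gamma_i$.

\begin{theorem}\label{th:exact}
Give $\cG(q,L)$ the wiretap sets $\cA(\tau)$ for all patterns with $|\tau|<L$ and
$|J(\tau)|\le D$. Then $\Phi\ge2^{q-D}$ and
\[
\frac{2^q}{\vol(q,D)}\ \le\ \Clin\ \le\ C\ \le\ \frac{2^q}{\vol(q,D)-2^q\Pr(\Gamma\ge L)},
\]
where the last bound applies when its denominator is positive. In particular,
$C\to2^q/\vol(q,D)$ as $L\to\infty$.
\end{theorem}

\begin{IEEEproof}
For each position $y$, let $\cG_y$ be the subnetwork induced by $s$, $d$ and all nodes
whose position is within Hamming distance $D$ of $y$. If $|J(\tau)|\le D$, the
$J(\tau)$-slab through $y$ lies in this ball. By \eqref{eq:paths}, $\cG_y$ survives
every wiretap set. There are $2^q$ such subnetworks, and each link lies in at most
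$\vol(q,D)$ of them. Strategy~1 gives the lower bound.

The set $\cT$ of patterns in the statement is closed under prefixes, so
Theorem~\ref{th:tree} applies and gives $\Phi\ge2^{q-D}$. A pattern is determined by
the multiplicities of its entries. Let $\sigma$ be the random pattern in which the
entry $i$ occurs $\gamma_i$ times. Then $\Pr(\sigma=\tau)=2^{-|\tau|-q-1}$, and
Theorem~\ref{th:tree} reads $C\le1/\Pr(\sigma\in\cT)$. Now $|\sigma|=\Gamma$, and each
$i\le q$ belongs to $J(\sigma)$ independently with probability $1/2$. Thus
\[
\Pr(\sigma\in\cT)\ge\Pr(|J(\sigma)|\le D)-\Pr(\Gamma\ge L)
=2^{-q}\vol(q,D)-\Pr(\Gamma\ge L),
\]
which is the upper bound.
\end{IEEEproof}

A ball of radius slightly above $q/2$ fills almost the whole cube, yet the number of
disjoint paths is still about $2^{q/2}$. This yields the main result.

\begin{corollary}\label{cor:main}
There is a sequence of networks with $m\to\infty$ unit links and at most $m$ wiretap
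sets such that
\[
\Phi\ge m^{1/4-o(1)}\qquad\text{and}\qquad 1\le C\le1+o(1).
\]
Consequently, for every integer $\phi\ge1$, the infimum of the secrecy capacity over
all networks with $\Phi\ge\phi$ is exactly $1$.
\end{corollary}

\begin{IEEEproof}
Let $q>125$, and take $D=\lfloor q/2+q^{2/3}\rfloor$ and $L=\lceil q+1+q^{2/3}\rceil$
in Theorem~\ref{th:exact}. The variable $|J(\sigma)|$ has mean $q/2$ and variance
$q/4$. The variable $\Gamma$ has mean $q+1$ and variance $2(q+1)$. By Chebyshev's
inequality,
\[
\Pr(|J(\sigma)|>D)+\Pr(\Gamma\ge L)\le\frac{q/4+2(q+1)}{q^{4/3}}\le5q^{-1/3}.
\]
Hence $1\le C\le(1-5q^{-1/3})^{-1}$, while $\Phi\ge2^{q-D}=2^{q/2-o(q)}$. The number of
links is
\[
m=(2^L+2)2^q+(2^L+1)\,q\,2^{q-1}=2^{2q+o(q)} .
\]
There are $\binom{L+q}{q+1}\le2^{L+q}\le m$ patterns of length less than $L$, so
$W\le m$. The last assertion follows because $C\ge1$ whenever $\Phi\ge1$.
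\end{IEEEproof}

Patterns of length one already settle the second bound in \eqref{eq:trivial}.

\begin{corollary}
Over all networks with at most $W$ wiretap sets and $\Phi\ge1$, the supremum of
$\Phi/C$ lies between $(W+2)/8$ and $W$.
\end{corollary}

\begin{IEEEproof}
Apply Theorem~\ref{th:tree} with $q=W$, $L=2$ and $\cT=\{\emptyset,(1),\dots,(q)\}$.
The wiretap set $\cA(\emptyset)$ is empty and may be omitted. We get $\Phi\ge2^{q-1}$
and $C\le2^{q+2}/(q+2)$. The upper bound is \eqref{eq:trivial}.
\end{IEEEproof}

\section{A Nearly Linear Gap for Linear Codes}\label{sec:linear}

The cut-set bound never exceeds $m$. We now show that linear codes can be held to a
polylogarithmic rate even when it is close to $m$.

The network is a chain of $q$ butterflies. Besides $s$ and $d$, it has nodes
$(\ell,z)$ with $0\le\ell\le q^2$ and $z\in\{0,1\}^q$. The source is joined to all of
column $0$ and the sink to all of column $q^2$. For $1\le\ell\le q^2$, the node
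$(\ell-1,z)$ has a straight link to $(\ell,z)$ and a crossing link to $(\ell,z')$. Here
$z'$ is $z$ with coordinate $i$ flipped, where $i\in\{1,\dots,q\}$ and
$i\equiv\ell\pmod q$. Thus $m=2^{q+1}(q^2+1)$.

There is one wiretap set for each $\beta\in\{0,1\}^{q^2}$. Between columns $\ell-1$ and
$\ell$ it contains all crossing links if $\beta_\ell=0$, and all straight links if
$\beta_\ell=1$. The untapped links form exactly $2^q$ paths from $s$ to $d$, with no
other node in common.

\begin{theorem}
This network has $\Phi=2^q=\Omega(m/\log^2m)$ and $\Clin\le2q^2+1=O(\log^2m)$.
\end{theorem}

\begin{IEEEproof}
The value of $\Phi$ is clear. Take a linear code of rate $r/n$, and let
$V_e\subseteq\FF^r$ be the subspaces of Theorem~\ref{th:flow}. For $0\le j\le q$, let
$U_{j,z}$ be the sum of the $V_e$ over the links that join $(jq,z)$ to the preceding
column, or to $s$ if $j=0$. Then $\dim U_{j,z}\le2n$ and $\dim U_{0,z}\le n$.

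Choose $\beta$ uniformly, and then choose one of its $2^q$ untapped paths uniformly.
The positions $y_0,\dots,y_q$ of this path in the columns $0,q,\dots,q^2$ are
independent and uniform. Define
\[
P_j=U_{0,y_0}\cap\dots\cap U_{j,y_j},\qquad
u_j(S)=\mathbb E\,\dim\big((P_j+S)/S\big)
\]
for subspaces $S\subseteq\FF^r$. We have $u_j(S)\le n$, and $u_j(S)$ does not increase
when $j$ or $S$ grows.

A flow that vanishes on the wiretap set is constant along each untapped path, once
the links are directed from $s$ to $d$. If $f_e\in V_e$ for all $e$, this constant lies
in the space $P_q$ of the path. By Theorem~\ref{th:flow}, for each $\beta$ the spaces
$P_q$ of the $2^q$ paths therefore span $\FF^r$. Passing to the quotient by $S$ and
averaging over $\beta$ gives
\begin{equation}\label{eq:span}
r\le\dim S+2^q\,u_q(S).
\end{equation}

We construct $S$ greedily, starting from $S=\{0\}$. Suppose that $u_q(S)>2^{-q}n$.
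Since $u_0(S)\le n$, some $j<q$ has $u_{j+1}(S)>u_j(S)/2$. For any subspace $U$, the
natural surjection $(P_j+S)/S\to(P_j+S+U)/(S+U)$ has $((P_j\cap U)+S)/S$ in its kernel.
Take $U=U_{j+1,z}$ with $z$ uniform and independent of $P_j$. Then $P_j\cap U$ is
distributed as $P_{j+1}$, so
\[
\mathbb E_z\,u_j(S+U_{j+1,z})\le u_j(S)-u_{j+1}(S)<u_j(S)/2 .
\]
Replace $S$ by $S+U_{j+1,z}$ for a $z$ at which $u_j$ is at most this average.

An index $j$ is used only when $u_j(S)>2^{-q}n$, and each use at least halves $u_j$.
Each of the $q$ indices is thus used at most $q$ times. The process ends with
$\dim S\le2nq^2$ and $u_q(S)\le2^{-q}n$. Now \eqref{eq:span} gives $r\le(2q^2+1)n$.
\end{IEEEproof}

\section{Conclusion}

We studied secure communication against an unknown wiretap set when links are
two-way and public discussion is free. These resources make a positive rate possible
whenever the cut-set bound is positive, but they do not tie the capacity to that
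bound. A network of polynomial size can have any prescribed connectivity under every
wiretap set and still have secrecy capacity arbitrarily close to one. The two
simplest strategies are accordingly the best possible in the worst case: a single
random flow exactly, and one routing per wiretap set up to a constant factor.

Two questions are not settled here. We do not know whether the exponent $1/4$ in
Corollary~\ref{cor:main} can be raised toward $1$ for nonlinear codes, as
Section~\ref{sec:linear} suggests. Also, our wiretap collections are structured, and
the examples do not determine the two-way gap in the scenarios of \cite{cui} where the
wiretapper may take any $k$ of the vulnerable links.

\section*{Appendix: Proof of Lemma~\ref{lem:comb}}

We use induction on the level. At level $0$ we have $A=\emptyset$, the set $Z=B$
consists of straight links, and the $J(\emptyset)$-slabs are single positions, so all
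three statements hold. Assume them for $\tau$ in $B'$ and $B''$. Let
$i\le\iota=\iota(\tau)$, and write $A=A_B(\tau,i)$ and $Z=Z_B(\tau,i)$.

(a) In Case 1, $Z=Z_{B''}(\tau)$ is disjoint from $A^0$ by induction. In Case 2,
$Z=K_i$ is disjoint from $K_{<i}$ and from both halves. A link of $B\setminus A$ in one
of the halves preserves the coordinates $1,\dots,\iota-1$ by induction. A link of
$B\setminus A$ in the middle column has direction at least $i$. Both kinds preserve the
coordinates $1,\dots,i-1$, and $\iota(\tau,i)=i$.

(b) Consider a path in $B$ from the left end column to the right end column. Its part
up to the first visit to the middle column crosses $B'$, and its part after the last
such visit crosses $B''$.

In Case 1, the part in $B''$ meets $A_{B''}(\tau)\cup Z_{B''}(\tau)\subseteq A\cup Z$.

In Case 2, suppose that the path avoids $A\cup Z$. Its links in the middle column have
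direction greater than $i$, and its other links preserve $z_i$ because $i<\iota$. So
$z_i$ is constant along the path. By induction the path uses a link of $Z_{B'}(\tau)$
and a link of $Z_{B''}(\tau)$. If $z_i=1$ the first of these lies in $A$, and if
$z_i=0$ the second does. This is a contradiction.

(c) Let $J=J(\tau,i)$ and fix a $J$-slab. Every direction in $J$ is at least $i$, so no
link of the middle column with such a direction lies in $A$. Any two nodes of the
middle column in the slab are therefore connected within the slab by links outside
$A$. It remains to cross each half within the slab.

In Case 1, $J=J(\tau)$, and the paths given by induction avoid $A$.

In Case 2, $J=J(\tau)\cup\{i\}$ with $i\notin J(\tau)$. The slab is the union of two
$J(\tau)$-slabs, one with $z_i=0$ and one with $z_i=1$. By induction, cross $B'$ in the
first while avoiding $A_{B'}(\tau)$, and cross $B''$ in the second while avoiding
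$A_{B''}(\tau)$. The other links of $A$ in $B'$ have $z_i=1$, and those in $B''$ have
$z_i=0$. Both paths thus avoid $A$.
\hfill$\blacksquare$

\end{document}
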